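\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Coefficients of Zero-Free Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(z)=\sum a_kz^k$ be holomorphic in the unit disk with $0<|f|\leq1$.
We show that $|a_n|<4/5$ for every $n\geq1$.  Krzy\.z conjectured in 1968
that the optimal constant is $2/e=0.7357\ldots$, and the previous bound
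valid for all $n$ was $0.9991\ldots$.  The conjecture itself is not settled
here.  The proof uses a truncated exponential identity for extremal
functions and a sharp inequality that prevents the derivative of a Cauchy
transform from staying close to a nonzero constant.
\end{abstract}
\maketitle

\section{Introduction}

Let $\B$ be the class of holomorphic functions $f(z)=\sum_{k\geq0}a_kz^k$ on
the unit disk $\D$ with $0<|f|\leq1$, and put
\[
 K_n=\sup_{f\in\B}|a_n|\qquad(n\geq1).
\]
The function
\begin{equation}\label{eq:model}
 f_n(z)=\exp\left(-\frac{1-z^n}{1+z^n}\right)=\frac1\e+\frac2\e z^n+\cdots
\end{equation}
shows that $K_n\geq2/\e$.  Krzy\.z~\cite{Krzyz68} conjectured that $K_n=2/\e$
for all $n$.  This is known for $n\leq5$; see Hummel, Scheinberg and
Zalcman~\cite{HSZ77}, Tan~\cite{Tan83} and Samaris~\cite{Samaris03}.  The
first uniform improvement on the trivial bound $K_n\leq1$ is due to
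Horowitz~\cite{Horowitz78}, who obtained $K_n\leq0.99987\ldots$.  In 1990
Ermers~\cite{Ermers90} lowered this to
\[
 K_n\leq\frac45+\frac4\pi\sin\frac\pi{20}=0.99917\ldots,
\]
which to our knowledge is the best established bound that holds for every
$n$; see~\cite{MSUV15} for the history.  Extremal functions are singular
inner functions with at most $n$ atoms.  By work of Agler and
McCarthy~\cite{AM21} and of Lei and Zhang~\cite{LZ26}, the conjecture would
follow if the number of atoms were exactly $n$.  This is not known,
and MacDonald~\cite{MacDonald26b} has recently given several conditions that
would imply it.

We do not reach $2/\e$.  The following unconditional bound removes more than
three quarters of the gap.

\begin{theorem}\label{thm:main}
For every $n\geq1$,
\[
 \frac2\e\leq K_n<0.799.
\]
In particular, every $f\in\B$ satisfies $|a_n|<4/5$ for all $n\geq1$.
\end{theorem}

The closest earlier work is that of Horowitz, Ermers and MacDonald.  The
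description of extremal functions in Lemma~\ref{lem:extremal} is classical;
see~\cite{HSZ77,MSUV15}.  The inequality $2S\geq T$ in the proof of
Lemma~\ref{lem:fejer} is equivalent to~\cite[Theorem~3]{MacDonald26b}.  We
claim no novelty for Section~\ref{sec:prep}, and give its short proofs for
completeness.  Comparing the boundary arguments of $f$ and $z^n$ goes back
to~\cite{Horowitz78}, and the integration by parts in Lemma~\ref{lem:parts}
is a weighted form of van der Corput's first-derivative estimate; for related
estimates on the number of atoms see~\cite{MacDonald26a}.  The product used in
Lemma~\ref{lem:obstruction} is the one familiar from the Stein--Weiss
computation of the conjugate function of an indicator~\cite{SW59}.

The plan of the proof parallels the solution of Erd\H{o}s's problem on
exterior power sums by Luo, Yang and Zhu~\cite{LYZ26}.  They match a polynomial
with an exponential to high order, deduce that a normalized logarithmic
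derivative is close to a nonzero constant, and exclude this because it is a
Cauchy transform.  In our problem an extremal function $f$ is an exponential
that agrees through degree $n$ with $z^nT(z)$, where $T$ is a nonnegative
trigonometric polynomial.  This congruence controls
\[
 L(z)=\frac{zf'(z)}{nf(z)}.
\]
A large value of $|a_n|$ requires $L$ to be near $1$ on much of the unit circle
$\T$.  On the other hand, $L(z)/z$ is the derivative of a Cauchy transform, and
the underlying Herglotz measure is positive.  A normal-family argument as
in~\cite{LYZ26} would give no explicit constant, so we replace it by the
sharp inequality
\[
 \frac1{2\pi}\int_EL(\e^{i\theta})\,d\theta\leq\frac v\pi\sin\frac{|E|}2,
 \qquad E=\{\theta\in[0,2\pi):L(\e^{i\theta})\leq v\}.
\]
For the function~\eqref{eq:model} this is an equality at every level $v$.  It
reduces the theorem to one elementary integral.

\section{Variational preparation}\label{sec:prep}

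Fix $n\geq1$.  By the theorems of Montel and Hurwitz, $\B\cup\{0\}$ is compact
under locally uniform convergence.  After multiplication by a unimodular
constant, we may therefore fix $f\in\B$ with $a_n=K_n>0$.  The Herglotz
representation gives
\[
 f=\e^{i\gamma}\e^{-h},
 \qquad
 h(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),
\]
where $\gamma$ is real and $\mu\neq0$ is a finite positive measure.  Define
\[
 T(z)=a_n+\sum_{k=1}^n\bigl(a_{n-k}z^{-k}+\overline{a_{n-k}}\,z^k\bigr)
 =\sum_{k=-n}^nt_kz^k.
\]
Then $T$ is real on $\T$, and
\begin{equation}\label{eq:congruence}
 z^nT(z)\equiv\e^{i\gamma}\e^{-h(z)}\pmod{z^{n+1}}.
\end{equation}

\begin{lemma}\label{lem:extremal}
One has $T\geq0$ on $\T$, and
\[
 \mu=\sum_{j=1}^Nm_j\delta_{\zeta_j},\qquad 1\leq N\leq n,\quad m_j>0,
\]
where the distinct points $\zeta_j=\e^{i\theta_j}$ are zeros of $T$ of order
at least two.
\end{lemma}

\begin{proof}
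For $\zeta\in\T$, put $H_\zeta(z)=(\zeta+z)/(\zeta-z)
=1+2\sum_{k\geq1}\zeta^{-k}z^k$.  Then
$\operatorname{Re}[z^n](fH_\zeta)=T(\zeta)$.  Since $f\e^{-\eps H_\zeta}\in\B$
for $\eps>0$, extremality gives
\[
 a_n-\eps T(\zeta)+O(\eps^2)\leq a_n,
\]
so $T(\zeta)\geq0$.  The function $f\e^{-\eps h}$ belongs to $\B$ for small
$\eps$ of either sign, and the same expansion gives $\int T\,d\mu=0$.  Hence
$\mu$ is carried by the zeros of $T$ on $\T$.  These have even order, and
$z^nT$ is a nonzero polynomial of degree at most $2n$.  There are thus at most
$n$ of them.
\end{proof}

It follows that $f$ extends holomorphically across $\T\setminus\{\zeta_j\}$,
with modulus $1$ there, and that
\[
 L(z)=\frac{zf'(z)}{nf(z)}
 =-\frac2n\sum_{j=1}^N\frac{m_j\zeta_jz}{(\zeta_j-z)^2}.
\]
Its boundary values are
\begin{equation}\label{eq:V}
 V(\theta):=L(\e^{i\theta})
 =\frac2n\sum_{j=1}^N\frac{m_j}{|\zeta_j-\e^{i\theta}|^2}
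 =\frac1{2n}\sum_{j=1}^N\frac{m_j}{\sin^2((\theta-\theta_j)/2)}.
\end{equation}
Taking the logarithmic derivative in~\eqref{eq:congruence} leads to lower
bounds for $V$ and for the masses.

\begin{lemma}\label{lem:fejer}
One has $V\geq1/2$, and $m_j\geq1/n$ for every $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extremal}, the rational function $LT$ has no pole in
$\C\setminus\{0\}$, so it is a Laurent polynomial.  From~\eqref{eq:congruence},
\[
 z^nL(z)T(z)\equiv L(z)f(z)=\frac{zf'(z)}n\pmod{z^{n+1}}.
\]
The coefficient of $z^{-k}$ in $LT$ is therefore $(1-k/n)a_{n-k}$ for
$0\leq k\leq n$, and zero for $k>n$.  Because $LT$ is real on $\T$, this
determines the remaining coefficients:
\begin{equation}\label{eq:LT}
 L(z)T(z)=S(z):=\sum_{k=-n}^n\left(1-\frac{|k|}n\right)t_kz^k.
\end{equation}
The function $S$ is the convolution of $T$ with a Fej\'er kernel.  Both factors
are positive off a finite set, so $S>0$ on $\T$.

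By the Fej\'er--Riesz theorem, $T=|q|^2$ on $\T$ for a polynomial
$q(z)=\sum_{l=0}^nq_lz^l$.  For $1\leq k\leq n$, let
\[
 g_k(z)=\sum_{l\geq k}q_lz^l-\sum_{l<k}q_lz^l.
\]
The index $l$ has a plus sign for exactly $l$ values of $k$, and two indices
$l,l'$ have opposite signs for exactly $|l-l'|$ values of $k$.  Hence, on $\T$,
\[
 \frac1n\sum_{k=1}^ng_k=\frac2nzq'-q,
 \qquad
 \frac1n\sum_{k=1}^n|g_k|^2
 =\sum_{l,l'}\left(1-\frac{2|l-l'|}n\right)q_l\overline{q_{l'}}z^{l-l'}=2S-T.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 2S-T\geq\left|\frac2nzq'-q\right|^2\quad\text{on }\T.
\end{equation}
With~\eqref{eq:LT}, this shows $V\geq1/2$ where $T\neq0$, and hence everywhere
by continuity.

Since $q(\zeta_j)=0$, letting $z\to\zeta_j$ along $\T$ in~\eqref{eq:LT} gives
$S(\zeta_j)=2m_j|q'(\zeta_j)|^2/n$.  In particular $q'(\zeta_j)\neq0$.  At
$\zeta_j$, inequality~\eqref{eq:CS} reads
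$S(\zeta_j)\geq2|q'(\zeta_j)|^2/n^2$, so $m_j\geq1/n$.
\end{proof}

It is convenient to replace $V$ by the continuous $2\pi$-periodic function
\[
 \kappa(\theta)=\frac1{\sqrt{2V(\theta)}},\qquad \kappa(\theta_j)=0.
\]

\begin{lemma}\label{lem:kappa}
One has $0\leq\kappa\leq1$, and $|\kappa'|\leq n/2$ away from the points
$\theta_j$.  On each of the $N$ arcs between consecutive atoms, $\kappa$ first
increases strictly and then decreases strictly.
\end{lemma}

\begin{proof}
The first claim restates $V\geq1/2$.  Keeping a single term
in~\eqref{eq:V} and using $m_j\geq1/n$, we find
\[
 \cot^2\frac{\theta-\theta_j}2
 \leq\frac1{\sin^2((\theta-\theta_j)/2)}
 \leq2n^2V=\frac{n^2}{\kappa^2}.
\]
Termwise differentiation of~\eqref{eq:V} now gives $|V'|\leq nV/\kappa$, and so
$|\kappa'|=\kappa|V'|/(2V)\leq n/2$.  On each arc, $V$ is strictly convex and
tends to infinity at both ends.  This gives the last claim.
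\end{proof}

\section{Boundary oscillation and the test function}

For a $2\pi$-periodic function $F$, write
$\av F=\frac1{2\pi}\int_0^{2\pi}F(\theta)\,d\theta$.  We first bound $K_n$ in
terms of the distribution of $\kappa$ alone.

\begin{lemma}\label{lem:parts}
Let $c:[0,1]\to\mathbb R$ be continuous and piecewise $C^1$, with
$c(u)=O(u^2)$ as $u\to0$.  Put
\[
 A(u)=1-(u^{-2}-2)c(u),
 \qquad
 B(u)=\sqrt{A(u)^2+c'(u)^2}-A(u),
\]
and suppose that $A\geq0$ on $(0,1]$.  Then
\begin{equation}\label{eq:parts}
 K_n\leq\av{A(\kappa)}+\frac2\pi\int_0^1B(u)\,du.
\end{equation}
\end{lemma}

\begin{proof}
Let $G(\theta)=f(\e^{i\theta})\e^{-in\theta}$.  Bounded convergence in Cauchy's
formula gives $K_n=\av G$.  Away from the atoms,
\[
 |G|=1,\qquad G'=in(V-1)G=\frac{in}2(\kappa^{-2}-2)G.
\]
By Lemma~\ref{lem:kappa}, $\kappa$ takes each value finitely often in a period.
Thus, apart from finitely many points,
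\[
 \frac d{d\theta}\left(\frac{2i}nc(\kappa)G\right)
 =\left(A(\kappa)-1+\frac{2i}nc'(\kappa)\kappa'\right)G.
\]
The right side is bounded.  The function $c(\kappa)G$ is continuous on each arc
and tends to zero at the atoms.  Integrating over the arcs therefore gives
\[
 K_n=\av{\left(A(\kappa)+\frac{2i}nc'(\kappa)\kappa'\right)G}
 \leq\av{\sqrt{A(\kappa)^2+c'(\kappa)^2\ell^2}},
 \qquad \ell=\frac{2|\kappa'|}n.
\]
Here $0\leq\ell\leq1$ by Lemma~\ref{lem:kappa}.  The square root is convex in
$\ell$, so it is at most $A(\kappa)+\ell B(\kappa)$.  Finally, $B\geq0$, and
substituting $u=\kappa(\theta)$ on each of the $2N$ intervals of monotonicity
yields
\[
 \av{\ell B(\kappa)}
 =\frac1{\pi n}\int_0^{2\pi}B(\kappa)|\kappa'|\,d\theta
 \leq\frac{2N}{\pi n}\int_0^1B(u)\,du.
\]
Since $N\leq n$, this proves~\eqref{eq:parts}.
\end{proof}

For the rest of the paper we take
\[
 c(u)=
 \begin{cases}
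  u^2/(1-2u^2),&0\leq u\leq\frac14,\\[2pt]
  \frac1{14},&\frac14\leq u\leq\frac12,\\[2pt]
  \frac1{14}-\frac25\bigl(u-\frac12\bigr),&\frac12\leq u\leq1.
 \end{cases}
\]
This function is continuous, and the corresponding $A$ is
\begin{equation}\label{eq:A}
 A(u)=
 \begin{cases}
  0,&0\leq u\leq\frac14,\\[2pt]
  \frac1{14}(16-u^{-2}),&\frac14\leq u\leq\frac12,\\[2pt]
  \frac1{14}(16-u^{-2})+\frac25\bigl(u^{-1}-\frac12u^{-2}-2u+1\bigr),
   &\frac12\leq u\leq1.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:numbers}
For this choice, $A\geq0$ and
\[
 \int_0^{\pi/2}A(\cos\alpha)\,d\alpha<1.1363,
 \qquad
 \int_0^1B(u)\,du<0.1181.
\]
\end{lemma}

\begin{proof}
On $[0,\frac12]$, nonnegativity is clear from~\eqref{eq:A}.  On $[\frac12,1]$
we have $-1\leq u^{-2}-2\leq2$ and $-\frac9{70}\leq c\leq\frac1{14}$.  The
product of these two quantities is at most $\frac17$, so $A\geq\frac67$ there.

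On $(0,\frac14)$ we have $B=c'$, and on $(\frac14,\frac12)$ we have $B=0$.  On
$(\frac12,1)$ we have $B\leq(c')^2/(2A)\leq\frac7{75}$.  Hence
\[
 \int_0^1B(u)\,du\leq\frac1{14}+\frac7{150}<0.1181.
\]

For the other integral, let $\alpha_0=\arccos\frac14$, so that
$\tan\alpha_0=\sqrt{15}$.  By~\eqref{eq:A},
\begin{align*}
 \int_0^{\pi/2}A(\cos\alpha)\,d\alpha
 &=\int_0^{\alpha_0}\frac{16-\sec^2\alpha}{14}\,d\alpha
 +\frac25\int_0^{\pi/3}
  \left(\sec\alpha-\frac{\sec^2\alpha}2-2\cos\alpha+1\right)d\alpha\\
 &=\frac87\alpha_0-\frac{\sqrt{15}}{14}
 +\frac25\left(\log(2+\sqrt3)-\frac{3\sqrt3}2+\frac\pi3\right).
\end{align*}
The bounds
\begin{equation}\label{eq:decimals}
 \begin{gathered}
 \alpha_0<1.31812,\qquad \log(2+\sqrt3)<1.31696,\qquad \pi<3.1416,\\
 \sqrt{15}>3.87298,\qquad \sqrt3>1.73205
 \end{gathered}
\end{equation}
show that this is less than $1.50643-0.27664-0.09356<1.1363$.
\end{proof}

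The slope $\frac25$ was chosen so that $A$ is a positive superposition of the
functions
\[
 \omega_s(u)=
 \begin{cases}
  u^{-2}+s^{-2}-2,&s\leq u\leq1,\\
  0,&0\leq u<s,
 \end{cases}
 \qquad 0<s<1.
\]
Their averages will be estimated sharply in Section~\ref{sec:cauchy}.

\begin{proposition}\label{prop:superposition}
There is a nonnegative, piecewise continuous function $p$ on $(0,1)$ such that
\begin{equation}\label{eq:superposition}
 A(u)=\int_0^1\omega_s(u)p(s)\,ds\qquad(0<u<1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau=\tau(u)=\sqrt{u^{-2}-1}$, a decreasing function of $u$, and let
\[
 \delta=\frac{\sqrt{15}}{14}-\frac15\log(2+\sqrt3).
\]
By~\eqref{eq:decimals}, $\delta>0$.  Define
\[
 P(u)=
 \begin{dcases}
  0,&0<u\leq\tfrac14,\\
  \frac1{14}\left(\frac{\sqrt{15}}\tau-1\right),&\tfrac14\leq u\leq\tfrac12,\\
  \frac\delta\tau+\frac15\left(\frac{\arsinh\tau}\tau+2u\right)-\frac{19}{70},
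   &\tfrac12\leq u<1.
 \end{dcases}
\]
The formulas agree at the junctions, because $\tau(\frac14)=\sqrt{15}$,
$\tau(\frac12)=\sqrt3$ and $\arsinh\sqrt3=\log(2+\sqrt3)$.  By concavity,
$\tau^{-1}\arsinh\tau$ decreases with $\tau$.  Every term in the definition of
$P$ is thus nondecreasing in $u$, and $p=P'\geq0$.

With this $p$, the right side of~\eqref{eq:superposition} equals
\[
 \tau(u)^2P(u)+\int_0^u\tau(s)^2P'(s)\,ds.
\]
It is continuous, vanishes for $u\leq\frac14$, and has derivative
$2\tau(\tau P)'$.  Since $u\tau=\sqrt{1-u^2}$ and $\sqrt{1+\tau^2}=u^{-1}$, we
have
\[
 \tau\tau'=-u^{-3},\qquad
 \tau(\arsinh\tau)'=-u^{-2},\qquad
 \tau(u\tau)'=-1.
\]
Therefore
\[
 2\tau(\tau P)'=
 \begin{cases}
  \frac17u^{-3},&\frac14<u<\frac12,\\[2pt]
  \frac{19}{35}u^{-3}-\frac25u^{-2}-\frac45,&\frac12<u<1.
 \end{cases}
\]
By~\eqref{eq:A}, this equals $A'$ on both intervals,
and~\eqref{eq:superposition} follows.
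\end{proof}

\section{Cauchy transforms and the final estimate}\label{sec:cauchy}

The next lemma uses only positivity of the masses.  Put
\[
 k(\theta)=\frac1{4\sin^2(\theta/2)}.
\]

\begin{lemma}\label{lem:obstruction}
Let $W(\theta)=\sum_jw_jk(\theta-\theta_j)$ be a nonempty finite sum with
$w_j>0$.  For $v>0$, let $E=\{W\leq v\}\subset\mathbb R/2\pi\mathbb Z$, and
write its length as $2\pi m$.  Then
\begin{equation}\label{eq:obstruction}
 \frac1{2\pi}\int_EW(\theta)\,d\theta\leq\frac v\pi\sin\pi m.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m>0$.  The function $W$ is strictly convex between consecutive
poles.  After finitely many isolated points are discarded, $E$ is therefore a
finite union of disjoint arcs $[\alpha_l,\beta_l]$ containing no $\theta_j$.
Consider
\[
 R(\theta)=\prod_l\frac{\sin((\theta-\beta_l)/2)}{\sin((\theta-\alpha_l)/2)}.
\]
This is a rational function of $\e^{i\theta}$ with simple poles at the
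$\alpha_l$ and simple zeros at the $\beta_l$.  For real $\theta$ it is negative
inside $E$ and positive outside $E$.  Since
$\sum_l(\beta_l-\alpha_l)=2\pi m$, it tends to $\e^{\pm i\pi m}$ as
$\operatorname{Im}\theta\to\pm\infty$.  The partial fraction expansions of $R$
and $1/R$ have the form
\[
 R(\theta)=C_1-\sum_l\rho_l\cot\frac{\theta-\alpha_l}2,
 \qquad
 \frac1{R(\theta)}=C_2+\sum_l\sigma_l\cot\frac{\theta-\beta_l}2.
\]
The signs of $R$ near the endpoints give $\rho_l>0$ and $\sigma_l>0$.  The
cotangents tend to $\mp i$ as $\operatorname{Im}\theta\to\pm\infty$, so
comparison of the two limits gives
\begin{equation}\label{eq:residues}
 \sum_l\rho_l=\sum_l\sigma_l=\sin\pi m.
\end{equation}

Let $\theta$ be real and outside $E$.  Differentiating the two expansions gives
\[
 R'(\theta)=2\sum_l\rho_lk(\theta-\alpha_l),
 \qquad
 \frac{R'(\theta)}{R(\theta)^2}=2\sum_l\sigma_lk(\theta-\beta_l),
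\]
while the product formula gives
\[
 \frac{R'(\theta)}{R(\theta)}
 =\frac12\sum_l\left(\cot\frac{\theta-\beta_l}2-\cot\frac{\theta-\alpha_l}2\right)
 =\int_Ek(\theta-x)\,dx.
\]
The last quantity is the geometric mean of the preceding two.  Hence
\[
 \int_Ek(\theta-x)\,dx
 \leq\sum_l\bigl(\rho_lk(\theta-\alpha_l)+\sigma_lk(\theta-\beta_l)\bigr).
\]
Take $\theta=\theta_j$, multiply by $w_j$, and sum over $j$.  As $k$ is even,
\eqref{eq:residues} yields
\[
 \int_EW(x)\,dx
 \leq\sum_l\bigl(\rho_lW(\alpha_l)+\sigma_lW(\beta_l)\bigr)
 \leq2v\sin\pi m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comparison}
For every $0<s<1$,
\[
 \av{\omega_s(\kappa)}\leq\frac2\pi\int_0^{\pi/2}\omega_s(\cos\alpha)\,d\alpha.
\]
\end{lemma}

\begin{proof}
Write $s=\cos\beta$ with $0<\beta<\pi/2$, so that $s^{-2}-2=-s^{-2}\cos2\beta$.
By~\eqref{eq:V}, Lemma~\ref{lem:obstruction} applies to $W=2V=\kappa^{-2}$ and
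$v=s^{-2}$.  The set $E$ is then $\{\kappa\geq s\}$, and
\[
 \av{\omega_s(\kappa)}
 =\frac1{2\pi}\int_EW\,d\theta+(s^{-2}-2)m
 \leq\frac{\sin\pi m-\pi m\cos2\beta}{\pi s^2}.
\]
The function $x\mapsto\sin x-x\cos2\beta$ is concave on $[0,\pi]$ and has its
maximum at $x=2\beta$.  Consequently,
\[
 \av{\omega_s(\kappa)}
 \leq\frac{\sin2\beta-2\beta\cos2\beta}{\pi s^2}
 =\frac2\pi\bigl(\tan\beta+(s^{-2}-2)\beta\bigr)
 =\frac2\pi\int_0^\beta(\sec^2\alpha+s^{-2}-2)\,d\alpha,
\]
which is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound comes from~\eqref{eq:model}.  For the upper bound, note that
$0<\kappa<1$ almost everywhere by Lemma~\ref{lem:kappa}.  Multiply the
inequality of Lemma~\ref{lem:comparison} by $p(s)\geq0$ and integrate over
$0<s<1$.  Proposition~\ref{prop:superposition} and Tonelli's theorem give
\[
 \av{A(\kappa)}\leq\frac2\pi\int_0^{\pi/2}A(\cos\alpha)\,d\alpha.
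\]
Inserting this in Lemma~\ref{lem:parts} and applying Lemma~\ref{lem:numbers},
we conclude that
\[
 K_n<\frac2\pi(1.1363+0.1181)=\frac{2.5088}\pi<0.799.\qedhere
\]
\end{proof}

\begin{remark}
For the conjectured extremal function~\eqref{eq:model} one has $N=n$, $m_j=1/n$
and $\kappa(\theta)=|\cos(n\theta/2)|$.  Lemmas~\ref{lem:fejer},
\ref{lem:obstruction} and~\ref{lem:comparison} are all sharp in that case.  Apart
from rounding and the simple bound for $B$, the loss occurs in
Lemma~\ref{lem:parts}, where the phase of $G$ is discarded.  The argument does
not decide whether $K_n=2/\e$.
\end{remark}

\section*{Disclosure of automated assistance}
This paper and its proofs were produced by Claude, an AI model.  No computer
calculation or formal verification was used; the numerical input consists of
the elementary bounds in~\eqref{eq:decimals} and $\pi>3.14$.  The argument has
not been independently refereed.

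\end{document}
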